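\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage{hyperref}

\newcommand{\sK}{\mathscr{K}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sMin}{\sM^{m}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\rmax}{\R_{\max}}
\newcommand{\mumax}{\mu^{\rm max}}
\newcommand{\cont}{2^{\aleph_0}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Minimum representing measures on arbitrary state spaces]
{Minimum representing max-plus measures on arbitrary state spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Walsh proved that a max-plus harmonic vector on a countable state space has a
least representing measure, and suggested that countability may be
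unnecessary. We show that the statement fails for a graph with $\aleph_1$
vertices. For an arbitrary state space, we describe all the representing
measures, compute their infimum, and give a necessary and sufficient condition
for a least one to exist. The condition holds whenever the minimal Martin
space is Lindel\"of or has fewer points than the continuum. As an application,
we extend the representation of distance-like functions by Busemann points to
length spaces that need not be proper.
\end{abstract}

\maketitle

\section{Introduction}

Max-plus potential theory is the part of idempotent analysis~\cite{KM}
that deals with the equation
\begin{equation}\label{eq:harmonic}
u_i=\sup_{j\in S}(A_{ij}+u_j)\qquad\text{for all $i\in S$.}
\end{equation}
Here $S$ is a set of states, and the kernel $A$ and the unknown vector $u$ take
values in $\rmax:=\R\cup\{-\infty\}$. If $A_{ij}$ is read as the reward for a
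move from $i$ to $j$, then~\eqref{eq:harmonic} is the dynamic programming
equation of a deterministic control problem with infinite horizon. Its
solutions are called \emph{harmonic}. A vector satisfying it with $\ge$ in
place of $=$ is called \emph{superharmonic}.

Akian, Gaubert, and Walsh~\cite{AGW} described these vectors by means of a
boundary. Let $A^*_{ij}$ be the supremum of the weights of the paths from $i$
to $j$, the empty path being allowed when $i=j$. We assume throughout that
there is a \emph{basepoint}, that is, a state $b$ such that $\pi_j:=A^*_{bj}$
is finite for every $j$. The \emph{Martin space} $\sM$ is the closure in
$\rmax^S$ of the set $\sK$ of vectors $K_j:=A^*_{\cdot j}-\pi_j$. It contains
the \emph{minimal Martin space} $\sMin$, defined in the next section, and we put
\[
\sE:=\sK\cup\sMin .
\]
A \emph{measure} on a subset $D$ of $\sM$ is an upper semicontinuous map
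$\nu\colon D\to\rmax$ that is bounded above. It \emph{represents} $u$ if
\[
u=\sup_{w\in D}\big(\nu(w)+w\big).
\]
To each superharmonic vector $u$ is attached a measure $\mumax_u$ on $\sM$.
Its restriction to $\sE$ is the greatest measure on $\sE$ representing $u$,
and when $u$ is harmonic the same is true with $\sMin$ in place of $\sE$.

Representing measures are far from unique. Walsh~\cite[Theorem~1.1]{Walsh}
found a substitute for uniqueness: if $S$ is countable, then each superharmonic
vector has a \emph{least} representing measure on $\sE$, and for a harmonic
vector its restriction is the least representing measure on $\sMin$. He
suggested that the theorem might hold without countability. We settle this
question, and determine what is true for a general $S$.

Our first theorem needs no hypothesis on the size of $S$. For a map $\nu$
defined on a subset of $\sM$, we write $\bar\nu$ for the upper semicontinuous
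hull on $\sM$ of its extension by $-\infty$.

\begin{theorem}\label{thm:general}
Let $u$ be superharmonic. There is a measure $\lambda_u\le\mumax_u$ on $\sM$
with the following properties.
\begin{enumerate}
\item[(a)] Let $D\subset\sM$. A measure $\nu\le\mumax_u$ on $D$ represents $u$
if and only if $\bar\nu\ge\lambda_u$. In particular, $\lambda_u$ is the least
measure on $\sM$ that represents $u$ and does not exceed $\mumax_u$.
\item[(b)] Let $D\subset\sE$ be a set on which $u$ has a representing measure.
The pointwise infimum of all the representing measures on $D$ is
$\lambda_u|_D$. These measures have a least element if and only if they have a
minimal element, and this happens if and only if $\lambda_u|_D$ represents $u$.
\item[(c)] If $u$ is harmonic, then $\lambda_u|_{\sE}$ represents $u$ if and
only if $\lambda_u|_{\sMin}$ does.
\end{enumerate}
\end{theorem}

The bound $\nu\le\mumax_u$ holds automatically for representing measures on
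subsets of $\sE$, so part~(a) describes all of these. On $\sM$ the bound cannot
be omitted (Example~\ref{ex:bound}).

Thus a least measure always exists on $\sM$, and the only issue is whether it
survives restriction to $\sE$ or $\sMin$. We say that a topological space has
\emph{property~{\rm(L)}} if every open cover has a countable subfamily that
leaves fewer than $\cont$ points uncovered.

\begin{theorem}\label{thm:lindelof}
If $\sE$ has property~{\rm(L)}, then every superharmonic vector has a least
representing measure on $\sE$. If either $\sE$ or $\sMin$ has
property~{\rm(L)}, then every harmonic vector has a least representing measure
on $\sE$, and its restriction is the least representing measure on $\sMin$.
\end{theorem}

Lindel\"of spaces have property~(L), as do spaces with fewer than $\cont$
points. So the theorem applies whenever $\sM$ is metrisable, which includes the
case of countable $S$. It also applies, however large $S$ may be, when $\sE$ is
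$\sigma$-compact, for instance when $\sE=\sM$. Some hypothesis is needed.

\begin{theorem}\label{thm:counter}
There are kernels of each of the following two kinds having a real-valued
harmonic vector with no minimal representing measure, either on $\sE$ or on
$\sMin$.
\begin{enumerate}
\item[(a)] The set $S$ has cardinality $\aleph_1$, and $A$ equals $-1$ on the
edges of a connected undirected graph and $-\infty$ elsewhere.
\item[(b)] The space $\sM$ is first countable, and $\sMin$ is discrete and has
cardinality $\cont$.
\end{enumerate}
\end{theorem}

By~(a), Walsh's theorem fails at the first uncountable cardinal. Moreover,
neither cardinal in property~(L) can be raised. In~(a) the space $\sM$ has a
base of cardinality $\aleph_1$, so ``countable'' cannot be replaced by ``of
cardinality at most $\aleph_1$'', and by~(b) ``fewer than'' cannot be replaced
by ``at most''. Part~(b) also rules out first countability, under which Walsh
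proved the minimality half of his theorem~\cite[Lemma~3.5]{Walsh}. For an
individual vector, property~(L) is sufficient but not necessary
(Example~\ref{ex:formula}); the exact condition is that of
Theorem~\ref{thm:general}(b).

We apply these results to a metric space $(X,d)$ with basepoint $b$.
Following Gromov~\cite{Gromov}, call $f\colon X\to\R$ \emph{distance-like} if
\[
\inf\{d(x,y)\mid f(y)\le t\}=f(x)-t\qquad\text{whenever $t\le f(x)$.}
\]
Following Rieffel~\cite{Rieffel}, consider maps $\gamma\colon T\to X$, with
$T\subset\R_+$ unbounded and containing $0$, such that
\begin{equation}\label{eq:rieffel}
d(\gamma(t),\gamma(s))+d(\gamma(s),\gamma(0))-t\to0
\qquad\text{as $t\ge s\to\infty$.}
\end{equation}
The limits of $d(\cdot,\gamma(t))-d(b,\gamma(t))$ along such maps are the
\emph{Busemann points}. They form a set $B$, to which we give the topology of
pointwise convergence.

\begin{theorem}\label{thm:metric}
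Let $X$ be a length space. A function $f\colon X\to\R$ is distance-like if and
only if
\begin{equation}\label{eq:infrep}
f=\inf_{h\in B}\big(h+\nu(h)\big)
\end{equation}
for some lower semicontinuous $\nu\colon B\to\R\cup\{\infty\}$ that is bounded
below. If $B$ is Lindel\"of, in particular if $X$ is separable, then each
distance-like $f$ admits a greatest such $\nu$. This last conclusion fails in
some complete geodesic space quasi-isometric to a tree.
\end{theorem}

The positive assertions were proved for proper geodesic spaces
in~\cite[Theorem~1.2]{Walsh}, and least measures on $\sMin$ for separable
metric spaces were obtained in~\cite[Lemma~3.7]{Walsh}. On complete length
spaces, Jiang and Cui~\cite{JC} identified the distance-like functions with the
metric viscosity solutions of the eikonal equation, and constructed curves of
almost steepest descent for them.

From~\cite{Walsh} we take the partial order on $\sM$, the device of setting the
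diagonal of $A$ to zero, and the idea of steering an almost-geodesic by
countably many successive choices. Theorem~\ref{thm:general}(a) is close in
spirit to the Krein--Milman theorem and Milman's converse for compact ordered
spaces, for which see Poncet~\cite{Poncet}. The proof of
Theorem~\ref{thm:lindelof} is an argument of Rasiowa--Sikorski type. Our first
counterexample is modelled on the standard example showing that this argument
fails for $\aleph_1$ dense sets~\cite{Kunen}, and the second on the Alexandroff
duplicate of the Cantor set. Related work includes the criteria of Akian,
Gaubert, and Kolokoltsov~\cite{AGK} for max-plus linear equations to have a
unique solution, and the max-plus representation of eternal solutions in the
directed landscape by Rassoul-Agha and Sweeney~\cite{RS}.

We collect definitions and define $\lambda_u$ in
Section~\ref{sec:preliminaries}. The positive results are proved in
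Section~\ref{sec:proofs}, and the negative ones in Section~\ref{sec:examples}.

\section{Preliminaries}\label{sec:preliminaries}

Let $A^+_{ij}$ be the supremum of the weights of the paths of positive length
from $i$ to $j$. Since $\pi_i+A^*_{ij}\le\pi_j$, we have $A^*_{ii}=0$, and
$\sM$ is a compact Hausdorff space. Every $w\in\sM$ is superharmonic and
satisfies $w_b=0$ and $w\le-\pi$. Any superharmonic $u$ satisfies
$u_i\ge A^*_{ij}+u_j$ for all $i$ and $j$. One defines
\begin{align*}
\mumax_u(w)&:=\limsup_{K_j\to w}\,(\pi_j+u_j),\\
H^\flat(z,w)&:=\limsup_{K_i\to z}\,\liminf_{K_j\to w}\,(\pi_i+A^+_{ij}-\pi_j),\\
\sMin&:=\{w\in\sM\mid H^\flat(w,w)=0\}.
\end{align*}
Upper and lower limits are taken over neighbourhoods that are not punctured.
Note that $H^\flat\le0$. An infinite path $(i_l)_{l\ge0}$ is an
\emph{almost-geodesic} if $\pi_{i_l}-(A_{i_0i_1}+\dots+A_{i_{l-1}i_l})$ is
bounded above. This quantity is non-decreasing in $l$.

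We use the following results of~\cite{AGW}, which hold for any $S$.
\begin{enumerate}
\item[(P1)] If $u$ is superharmonic, then $\mumax_u$ is a measure on $\sM$
representing $u$, and $\mumax_u(K_j)=\pi_j+u_j$ for all $j$ (Lemma~3.6).
\item[(P2)] We have $\sE=\{w\in\sM\mid\mumax_w(w)=0\}$, and the elements of
$\sMin$ are harmonic (Section~4).
\item[(P3)] The restriction of $\mumax_u$ to $\sE$ represents $u$. So does its
restriction to $\sMin$ if $u$ is harmonic (Theorems~6.1 and~8.1).
\item[(P4)] If $(i_l)$ is an almost-geodesic, then $K_{i_l}$ converges to a
point of $\sMin$ (Section~7).
\end{enumerate}
If $\xi\in\sE$ and $t+\xi\le u$, then~(P2) gives
$t=\mumax_{t+\xi}(\xi)\le\mumax_u(\xi)$. This is why a representing measure on
a subset of $\sE$ cannot exceed $\mumax_u$.

Replacing every $A_{ii}$ by $0$ leaves $A^*$, $\sK$, $\sM$, and $\mumax_u$
unchanged. It makes all superharmonic vectors harmonic and $A^+$ equal to
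$A^*$, and so by~(P2) it turns $\sMin$ into $\sE$. We call this
\emph{adding loops}.

Fix a superharmonic vector $u$, and put
\[
\mu:=\mumax_u\qquad\text{and}\qquad\kappa(w):=w+\mu(w)\quad\text{for $w\in\sM$.}
\]
Each coordinate $\kappa_i$ is upper semicontinuous, $\kappa_b=\mu$, and
$\kappa(K_j)=A^*_{\cdot j}+u_j$. Call $w\in\sM$ \emph{maximal} if
$\mu(w)>-\infty$ and no $z\in\sM\setminus\{w\}$ satisfies
$\kappa(z)\ge\kappa(w)$. Let $m_u$ equal $\mu$ at the maximal points and
$-\infty$ at all other points of $\sM$, and define
\[
\lambda:=\lambda_u:=\overline{m_u}.
\]
Then $m_u\le\lambda\le\mu$, and $\lambda$ is not affected by adding loops.
Walsh's formula for the least measure is the hull of $m_u|_{\sE}$. Our formula
also uses the maximal points outside $\sE$, and Example~\ref{ex:formula} shows
that they are needed.

A \emph{target} is a pair $(i,r)\in S\times\R$ with $r<u_i$. A target $(j,s)$
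\emph{refines} $(i,r)$ if
\[
A^+_{ij}+s>r.
\]
This relation is transitive. It is a version of the strict order on formal
balls used in the theory of quasi-metric spaces~\cite{GLN}. To a target
$p=(i,r)$ we attach the closed sets
\[
C(p):=\{w\in\sM\mid w_i+\mu(w)\ge r\},\qquad
Y(p):=\{w\in\sM\mid w_i+\lambda(w)\ge r\}.
\]
If $q$ refines $p$, then $C(q)\subset C(p)$ and $Y(q)\subset Y(p)$, because the
elements of $\sM$ are superharmonic. For $D\subset\sM$, the measure $\mu|_D$
represents $u$ if and only if $D$ meets every $C(p)$. Likewise,
\begin{equation}\label{eq:criterion}
\text{$\lambda|_D$ represents $u$ if and only if $D$ meets every $Y(p)$.}
\end{equation}

\section{Proofs}\label{sec:proofs}

The first two lemmas concern hulls and maximal points.

\begin{lemma}\label{lem:hull}
Let $\nu\colon D\to\rmax$ be bounded above, where $D\subset\sM$. Then
\[
\sup_{w\in\sM}\big(\bar\nu(w)+w\big)=\sup_{w\in D}\big(\nu(w)+w\big).
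\]
If $\nu$ is a measure, then $\bar\nu|_D=\nu$.
\end{lemma}

\begin{proof}
Suppose that $\bar\nu(w)+w_i>r$. The $i$th coordinate is continuous, so some
$z\in D$ near $w$ satisfies $\nu(z)+z_i>r$. This proves one inequality. The
other, and the last assertion, follow from the definition of the hull.
\end{proof}

\begin{lemma}\label{lem:zorn}
If $\mu(z)>-\infty$, then $\kappa(z)\le\kappa(w)$ for some maximal $w$. Hence,
for each target $(i,r)$, some maximal $w$ satisfies $\kappa_i(w)>r$, and
$\lambda$ represents $u$.
\end{lemma}

\begin{proof}
Since $\kappa_b=\mu$, the map $\kappa$ is injective on $\{\mu>-\infty\}$, and
so induces a partial order there. The set of points above a given point is
closed in $\sM$. By compactness, every non-empty chain has an upper bound, and
Zorn's lemma gives the first assertion. For the second, take $z=K_i$, which
satisfies $\kappa_i(z)=u_i>r$. It follows that $\sup_w(\lambda(w)+w)\ge u$.
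The reverse inequality holds because $\lambda\le\mu$.
\end{proof}

The next lemma is the key step. It says that a single target can confine us to
any prescribed neighbourhood of a maximal point.

\begin{lemma}\label{lem:key}
Let $u$ be harmonic. Let $w$ be maximal, let $W$ be an open neighbourhood of
$w$ in $\sM$, and let $p=(i,r)$ be a target with $\kappa_i(w)>r$. Then $p$ has
a refinement $q$ with $C(q)\subset W$.
\end{lemma}

\begin{proof}
For each $z\in\sM\setminus W$, maximality gives a target $(l,t)$ with
$\kappa_l(z)<t<\kappa_l(w)$. The sets $\{\kappa_l<t\}$ are open, so finitely
many of them cover the compact set $\sM\setminus W$. Let $F$ consist of the
corresponding targets together with $p$. Then
\[
\bigcap_{(l,t)\in F}C(l,t)\subset W,\qquad\text{and}\qquad
\kappa_l(w)>t\quad\text{for all $(l,t)\in F$.}
\]

By the definition of $\mu(w)$, there is a net of states $j$ along which
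$K_j\to w$ and $\pi_j+u_j\to\mu(w)$. Along this net,
$A^*_{lj}+u_j\to\kappa_l(w)$ for every $l$. So one state $j$ satisfies
$A^*_{lj}+u_j>t$ for all $(l,t)\in F$. As $u$ is harmonic, we can choose a
target $q=(k,s)$ with $A_{jk}+s$ as close to $u_j$ as we like. If it is close
enough, then
\[
A^+_{lk}+s\ge A^*_{lj}+A_{jk}+s>t\qquad\text{for all $(l,t)\in F$.}
\]
Thus $q$ refines every member of $F$, and so $C(q)\subset W$.
\end{proof}

Together with Lemma~\ref{lem:zorn}, this shows in particular that every target
of a harmonic vector has a refinement.

\begin{lemma}\label{lem:chain}
Let $p_n=(j_n,r_n)$, $n\ge0$, be targets, each refining the one before. Then
$K_{j_n}$ converges to a point of $\sMin$ lying in every $C(p_n)$.
\end{lemma}

\begin{proof}
Join $j_n$ to $j_{n+1}$ by a path of positive length and of weight greater than
$r_n-r_{n+1}$, and concatenate these paths. The weight accumulated on reaching
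$j_n$ is at least
\[
r_0-r_n>r_0-u_{j_n}\ge r_0-u_b+\pi_{j_n}.
\]
The non-decreasing quantity in the definition of an almost-geodesic is
therefore at most $u_b-r_0$ infinitely often, and hence always. By~(P4),
$K_{j_n}$ converges to a point of $\sMin$. For $m>n$ we have
$\kappa_{j_n}(K_{j_m})=A^*_{j_nj_m}+u_{j_m}>r_n$, so $K_{j_m}$ lies in the
closed set $C(p_n)$. The limit does too.
\end{proof}

\begin{lemma}\label{lem:avoid}
Let $u$ be harmonic and let $p=(i,r)$ be a target.
\begin{enumerate}
\item[(i)] If the closure of $W\subset\sM$ is disjoint from $Y(p)$, then $p$
has a refinement $q$ with $C(q)\cap W=\emptyset$.
\item[(ii)] If $\sMin$ is disjoint from $Y(p)$, then $p$ has refinements $q$
and $q'$ with $C(q)\cap C(q')=\emptyset$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z$ be the set of maximal points $w$ with $\kappa_i(w)>r$. It is non-empty
by Lemma~\ref{lem:zorn}. It is contained in $Y(p)$ because $\lambda=\mu$ at
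maximal points. For~(i), apply Lemma~\ref{lem:key} to a point of $Z$ and its
neighbourhood $\sM\setminus\overline W$.

If $Z$ contains two points, then~(ii) follows on applying Lemma~\ref{lem:key}
to disjoint neighbourhoods of them. So it is enough to show that $Z=\{w\}$
implies $w\in\sMin$.

Let $R:=\{l\in S\mid A^*_{il}+u_l>r\}$. If $l\in R$, then $\kappa_i(K_l)>r$, so
any maximal point above $K_l$ belongs to $Z$. By Lemma~\ref{lem:zorn},
$\kappa(K_l)\le\kappa(w)$, and in particular
\begin{equation}\label{eq:below}
u_l\le w_l+\mu(w)\qquad\text{for all $l\in R$.}
\end{equation}
Fix $l\in R$ and $\delta>0$, and choose $k$ with $A_{lk}+u_k>u_l-\delta$. If
$\delta$ is small enough, then $k\in R$. Using
$A^+_{lj}\ge A_{lk}+A^*_{kj}$ and then~\eqref{eq:below} at $k$, we get
\[
\liminf_{K_j\to w}\,(\pi_l+A^+_{lj}-\pi_j)\ge\pi_l+A_{lk}+w_k
>\pi_l+u_l-\mu(w)-\delta .
\]
Let $\delta$ tend to $0$. Then let $l$ run along a net with $K_l\to w$ and
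$\pi_l+u_l\to\mu(w)$. This net is eventually in $R$, since
$A^*_{il}+u_l\to\kappa_i(w)>r$. We conclude that $H^\flat(w,w)\ge0$, and so
$w\in\sMin$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
(a) After adding loops, we may assume that $u$ is harmonic. Let $\nu\le\mu$ be
a measure on $D$. If $\bar\nu\ge\lambda$, then $\bar\nu$ lies between the
representing measures $\lambda$ and $\mu$. So it represents $u$, and by
Lemma~\ref{lem:hull} so does $\nu$.

Conversely, suppose that $\nu$ represents $u$. Let $w$ be maximal, let $W$ be
an open neighbourhood of $w$, and let $r<\mu(w)$ be real. As $\kappa_b=\mu$,
Lemma~\ref{lem:key} gives a refinement $(j,s)$ of $(b,r)$ with
$C(j,s)\subset W$. Since $s<u_j$, some $\xi\in D$ satisfies
$\xi_j+\nu(\xi)>s$. Then $\xi\in C(j,s)\subset W$, because $\nu\le\mu$. Also,
\[
\nu(\xi)=\xi_b+\nu(\xi)\ge A^+_{bj}+\xi_j+\nu(\xi)>r .
\]
Since $W$ and $r$ are arbitrary, $\bar\nu(w)\ge\mu(w)$. Thus $\bar\nu\ge m_u$,
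and so $\bar\nu\ge\lambda$.

(b) Let $\nu$ be a representing measure on $D\subset\sE$. Then $\nu\le\mu$,
and~(a) gives $\bar\nu\ge\lambda$, whence $\nu\ge\lambda|_D$. Take $\xi\in D$
and a real $t>\lambda(\xi)$. Choose an open neighbourhood $W$ of $\xi$ in $\sM$
with $\lambda<t$ on $\overline W$. Let $\nu'$ equal $\min(\nu,t)$ on $D\cap W$
and $\nu$ on $D\setminus W$. This is a measure, since $W$ is open. Its hull
equals $\bar\nu$ outside $\overline W$, and is at least
$\min(\bar\nu,t)\ge\lambda$ on $\overline W$. By~(a), $\nu'$ represents $u$.

Since $\nu'(\xi)\le t$, the infimum of the representing measures on $D$ is
$\lambda|_D$. If $\nu$ is minimal, then $\nu'=\nu$ for every choice of $\xi$
and $t$, so $\nu=\lambda|_D$ and $\lambda|_D$ represents $u$. Finally, if
$\lambda|_D$ represents $u$, it is the least representing measure, and hence a
minimal one.

(c) We use~\eqref{eq:criterion}. One direction is trivial. For the other,
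suppose that $\sE$ meets every $Y(p)$, but that $\sMin$ is disjoint from
$Y(p_0)$. Given a target $p_n=(j_n,r_n)$ equal to or refining $p_0$, choose a
refinement $(l,s)$ of $p_n$ and a point of $\sE\cap Y(l,s)$. This point lies in
$Y(p_0)$, so it is not in $\sMin$, and it must be of the form $K_j$. From
$\lambda\le\mu$ we get $A^*_{lj}+u_j\ge s$, and hence
$A^+_{j_nj}+u_j>r_n$. So $p_{n+1}:=(j,r_{n+1})$ refines $p_n$ when $r_{n+1}$ is
slightly less than $u_j$.

In this way we obtain a sequence to which Lemma~\ref{lem:chain} applies, with
$K_{j_n}\in Y(p_0)$ for all $n\ge1$. Its limit lies in $\sMin$ and in the
closed set $Y(p_0)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lindelof}]
Suppose first that $u$ is harmonic and that $\sMin$ has property~(L). We claim
that $\lambda|_{\sMin}$ represents $u$. If not, $\sMin$ is disjoint from some
$Y(p)$. Since $\sM$ is regular, $\sMin$ is covered by open subsets of $\sM$
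whose closures miss $Y(p)$. Choose sets $W_0,W_1,\dots$ of this kind that cover
all but fewer than $\cont$ points of $\sMin$.

We attach a target $p_\sigma$ to each finite binary word $\sigma$, starting
with $p$ for the empty word. Suppose that $p_\sigma$ has been defined, with
$Y(p_\sigma)\subset Y(p)$, and that $\sigma$ has length $n$. Apply part~(ii) of
Lemma~\ref{lem:avoid} to $p_\sigma$, and then part~(i) to each of the two
resulting targets. This gives refinements $p_{\sigma0}$ and $p_{\sigma1}$ of
$p_\sigma$ such that $C(p_{\sigma0})$, $C(p_{\sigma1})$, and $W_n$ are pairwise
disjoint.

By Lemma~\ref{lem:chain}, each infinite binary word yields a point of $\sMin$
that lies in $C(p_\sigma)$ for all of its prefixes $\sigma$. These $\cont$
points are distinct and belong to no $W_n$. This contradiction proves the
claim.

Now suppose that $\sE$ has property~(L) and that $u$ is superharmonic. Adding
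loops and applying the claim shows that $\lambda|_{\sE}$ represents $u$. All
the assertions follow from parts~(b) and~(c) of Theorem~\ref{thm:general}.
\end{proof}

\begin{proof}[Proof of the positive assertions of Theorem~\ref{thm:metric}]
Take $S=X$ and $A=-d$. Then $A^+=A^*=A$ and $\sMin=\sE$, and every
$1$-Lipschitz function is harmonic.

Let $h\in B$ arise from $\gamma$. By~\eqref{eq:rieffel}, both
$d(\gamma(s),\gamma(0))-s$ and $d(\gamma(s),\gamma(t))-(t-s)$ tend to $0$ as
$t\ge s\to\infty$. It follows that $c(x):=\lim_t\,(d(x,\gamma(t))-t)$ exists
and is finite, that $h=c-c(b)$, and that $c(\gamma(s))+s\to0$. Hence
\begin{equation}\label{eq:busemann}
h(\gamma(s))\to-\infty\qquad\text{and}\qquad
d(x,\gamma(s))+h(\gamma(s))\to h(x)\quad\text{for all $x\in X$.}
\end{equation}
Taking $x=b$ and using~(P2), we see that $-B\subset\sE$.

Suppose that $f$ has the form~\eqref{eq:infrep}. Then $f$ is $1$-Lipschitz, so
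$d(x,y)\ge f(x)-t$ whenever $f(y)\le t$. Let $t\le f(x)$ and $\epsilon>0$, and
choose $h$ with $h(x)+\nu(h)<f(x)+\epsilon$. By~\eqref{eq:busemann}, there is a
point $z$ with $f(z)\le t$ and $d(x,z)+f(z)<f(x)+\epsilon$. Join $x$ to $z$ by
a curve of length less than $f(x)-f(z)+\epsilon$, and take $y$ on this curve
with $f(y)=t$. The part from $y$ to $z$ has length at least $t-f(z)$, so
$d(x,y)<f(x)-t+\epsilon$. Thus $f$ is distance-like.

Conversely, let $f$ be distance-like and put $u:=-f$. Taking $t=f(y)$ in the
definition shows that $u$ is $1$-Lipschitz, and hence harmonic. Given a target
$(x,r)$, taking $t=f(x)-2$ gives a point $y$ with $u(y)\ge u(x)+2$ and
$u(y)-d(x,y)>r$. Therefore,
\begin{equation}\label{eq:escape}
\text{every target $(x,r)$ has a refinement $(y,s)$ with $s>r+1$.}
\end{equation}

Consider a sequence of targets $(x_n,r_n)$, each refining the one before, with
$r_n\to\infty$. We claim that the limit given by Lemma~\ref{lem:chain} lies in
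$-B$. For $m>n$,
\[
u(x_m)-u(x_n)\le d(x_n,x_m)<r_m-r_n .
\]
So $r_n$ is strictly increasing, and the positive sequence $u(x_n)-r_n$ is
decreasing and hence convergent. It follows that $d(x_n,x_m)-(r_m-r_n)\to0$ as
$m\ge n\to\infty$. Also, $d(x_0,x_n)-r_n$ is decreasing and bounded below by
$-u(x_0)$; let $a$ be its limit. Put $\gamma(0):=x_0$, and
$\gamma(r_n+a):=x_n$ whenever $r_n+a>0$. Then $\gamma$
satisfies~\eqref{eq:rieffel}, which proves the claim.

By~\eqref{eq:escape} and the claim, $-B$ meets every $C(p)$. So $\mu|_{-B}$
represents $u$, and~\eqref{eq:infrep} holds with $\nu(h):=-\mu(-h)$.

Now let $B$ be Lindel\"of, and suppose that $-B$ is disjoint from some $Y(p)$.
Cover $-B$ by countably many open sets $W_n$ whose closures miss $Y(p)$.
Starting from $p$, refine alternately using~\eqref{eq:escape} and using
Lemma~\ref{lem:avoid}(i) for the next set $W_n$. The limit lies in $-B$ but in
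no $W_n$, which is impossible. So $\lambda|_{-B}$ represents $u$, and by
Theorem~\ref{thm:general}(b) it is the least measure on $-B$ to do so.
Equivalently, $h\mapsto-\lambda(-h)$ is the greatest $\nu$
in~\eqref{eq:infrep}.

Finally, if $X$ is separable, then restriction to a countable dense subset
embeds the compact space $\sM$ in $\R^{\N}$, and so $B$ is Lindel\"of.
\end{proof}

\begin{remark}
In~\cite{AGW}, the theory is also developed without a basepoint. One fixes any
$\pi\in\R^S$ with $\pi_i+A_{ij}\le\pi_j$ for all $i$ and $j$, and considers the
vectors $u$ with $\sup_j(\pi_j+u_j)<\infty$. Theorem~\ref{thm:lindelof} carries
over to this setting, as does Theorem~\ref{thm:general}(b) for $D=\sE$ and, if
$u$ is harmonic, for $D=\sMin$.

Indeed, adjoin a state $b$ with $A_{bj}:=\pi_j$ and no incoming arcs, and put
$u_b:=\sup_j(\pi_j+u_j)$. This adds at most the point $K_b$ to $\sM$. It
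changes neither $\sMin$ nor the set of measures on $\sMin$ representing $u$,
because $\sup_j(\pi_j+w_j)=0$ for all $w\in\sE$~\cite[Lemma~4.3]{AGW}. The
statements about $\sMin$ therefore transfer, and those about $\sE$ follow by
first adding loops. If $\sE$ has property~(L), then so does $\sE\cup\{K_b\}$,
and this gives the remaining case of Theorem~\ref{thm:lindelof}.
\end{remark}

\section{Examples}\label{sec:examples}

We write $x|n$ for the prefix of length $n$ of an infinite word $x$. The first
example proves Theorem~\ref{thm:counter}(a) and the last assertion of
Theorem~\ref{thm:metric}.

\begin{example}\label{ex:graph}
Let $\Omega$ be an alphabet of cardinality $\aleph_1$. The vertices of our
graph are the finite words $s$ over $\Omega$, and the pairs $(s,\alpha)$ in
which the \emph{label} $\alpha\in\Omega$ does not occur in $s$. Let
$[s,\alpha]$ denote $s$ if $\alpha$ occurs in $s$, and $(s,\alpha)$ otherwise.
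For all $s$, $\alpha$, and $\beta$, we join
\[
s\text{ to }s\beta,\qquad [s,\alpha]\text{ to }[s\beta,\alpha],\qquad
\text{and each pair }(s,\alpha)\text{ to }s.
\]
Let $d$ be the graph metric, let $b$ be the empty word, and put
$a_\alpha:=(b,\alpha)$. Taking $A=-1$ on the edges and $-\infty$ elsewhere
gives $A^*=-d$. The words span an isometrically embedded tree, and every vertex
is within distance $1$ of it.

Let $u(v)$ be the length of the word underlying $v$. A step along an edge is
\emph{ascending}, \emph{level}, or \emph{descending} according as it changes
$u$ by $1$, $0$, or $-1$. An ascending step is available at each vertex, so $u$
is harmonic. An ascending step from a word leads to a word, and hence $d(b,v)$
equals $u(v)$ if $v$ is a word and $u(v)+1$ if $v$ is a pair. In particular,
geodesics from $b$ never descend.

We first show that
\begin{equation}\label{eq:far}
d(a_\alpha,v)=d(b,v)+1\quad
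\text{if $\alpha$ is neither a letter nor the label of $v$.}
\end{equation}
The upper bound is clear. A path from $a_\alpha$ to $v$ that descends somewhere
has length at least $u(v)+2\ge d(b,v)+1$. A path that never descends meets no
word containing $\alpha$. It must therefore leave the set of pairs labelled
$\alpha$ by a level step from some $(s,\alpha)$ to $s$. Its length is then at
least $u(s)+1+d(s,v)\ge d(b,v)+1$. This proves~\eqref{eq:far}.

Next, we show that
\begin{equation}\label{eq:countable}
\text{each $\xi\in\sE$ satisfies $\xi(a_\alpha)=-1$ for all but countably many
$\alpha$.}
\end{equation}
Let $R:=\{v\mid\xi(v)=d(b,v)\}$. All the values involved are integers, so~(P2)
implies that $\xi$ is in the closure of $\{K_v\mid v\in R\}$. Given $v$ and
$v'$ in $R$, there is a vertex $z$ such that $K_z$ agrees with $\xi$ at both.
This means that each of $v$ and $v'$ lies on a geodesic from $b$ to $z$. Their
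words are then prefixes of the word of $z$. Moreover, if $v$ is a pair, the
geodesic through it has used its only level step on reaching $v$, so $z$ is a
pair with the same label.

It follows that the words of the vertices in $R$ are all prefixes of one finite
or infinite word, and that at most one label occurs in $R$. For every $\alpha$
other than these countably many letters, \eqref{eq:far} gives
$K_v(a_\alpha)=-1$ for all $v\in R$. This proves~\eqref{eq:countable}.

For each infinite word $x$, the limit $\xi^x$ of $K_{x|n}$ exists and lies in
$\sMin$, by~(P4). We have $\xi^x(v)\le u(v)$, with equality if an ascending
path leads from $v$ to a prefix of $x$. Fix $\alpha$, and let $v$ be either $s$
or $(s,\beta)$, with $\beta$ arbitrary in the former case. If $x$ begins with
$s\beta\alpha$, then $\xi^x(v)=u(v)$ and $\xi^x(a_\alpha)=0$. So the measure
$\nu_\alpha$ on $\sE$ that equals $0$ on the closed set
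\[
\{\xi\in\sE\mid\xi\le u\text{ and }\xi(a_\alpha)=0\}
\]
and $-\infty$ elsewhere represents $u$, as does its restriction to $\sMin$.
By~\eqref{eq:countable}, $\inf_\alpha\nu_\alpha$ is identically $-\infty$.
Hence $u$ has no least representing measure on either set, and by
Theorem~\ref{thm:general}(b) it has no minimal one.

Now let $X$ be the complete geodesic space obtained by making each edge a unit
interval. Let $h_x$ be the Busemann point of the ray $x$, and put
$f:=\inf_xh_x$. This is a real-valued function of the form~\eqref{eq:infrep},
with $\nu=0$ on $\{h\in B\mid h\ge f\}$ and $\nu=\infty$ elsewhere, so it is
distance-like. At a point $y$ of an edge, $h_x(y)$ is the minimum of
$d(y,v)+h_x(v)$ over the two endpoints $v$. The previous paragraph therefore
shows that, for each $\alpha$, the function $f$ is already the infimum of those
$h_x$ that vanish at $a_\alpha$. So~\eqref{eq:infrep} holds for the map equal
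to $0$ on $\{h\in B\mid h\ge f,\ h(a_\alpha)=0\}$ and to $\infty$ elsewhere.

Each $h\in B$ is the limit of a sequence $d(\cdot,y_n)-d(b,y_n)$.
Applying~\eqref{eq:far} to the endpoints of edges containing the $y_n$, we find
that $h(a_\alpha)=1$ for all but countably many $\alpha$. The supremum of the
maps just constructed is thus identically $\infty$, and there is no greatest
$\nu$.\qed
\end{example}

In the remaining examples, $A$ is $0$ on the arcs of a directed graph and
$-\infty$ elsewhere. Then $\pi=0$, and we identify each element of $\sM$ with
the set of states at which it vanishes. Thus $K_j$ is the set of states from
which $j$ can be reached. An element of $\sM$ contains every state having an
arc into it, and it is harmonic exactly when each of its states has an arc into
it. The next example proves Theorem~\ref{thm:counter}(b).

\begin{example}\label{ex:first}
The states are the finite binary words $s$, the infinite binary words $x$, and
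the pairs $(n,e)\in\N\times\{0,1\}$. The basepoint $b$ is the empty word, and
the arcs are
\begin{gather*}
s\to s0,\qquad s\to s1,\qquad b\to(n,e),\\
(n,e)\to x\ \text{ if $x_n=e$},\qquad
x\to s\ \text{ if $s$ is not a prefix of $x$.}
\end{gather*}
Every state has an outgoing arc, so $u:=0$ is harmonic.

The limit $\xi^x\in\sMin$ of $K_{x|n}$ consists of the prefixes of $x$, the
infinite words other than $x$, and all the pairs. There are no other points in
$\sMin$. To see this, note that the finite words in any element of $\sM$ form a
chain under the prefix order, since this is true in $\sK$. A harmonic element
contains an infinite path, so its finite words are the prefixes of some $x$.
Harmonicity then forces it to be $\xi^x$.

Since $\xi^x$ is the only point of $\sMin$ omitting the state $x$, the space
$\sMin$ is discrete, of cardinality $\cont$. For each $x$, the measure equal to
$-\infty$ at $\xi^x$ and to $0$ on the rest of $\sMin$ represents $u$. The
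infimum of these measures is identically $-\infty$. By parts~(b) and~(c) of
Theorem~\ref{thm:general}, $u$ has no minimal representing measure on $\sMin$
or on $\sE$.

It remains to prove that $\sM$ is first countable. Let $S_0$ be the countable
set of finite words and pairs. We check that each fibre of the map
$w\mapsto w\cap S_0$ on $\sM$ has at most two points.
\begin{itemize}
\item Suppose that $w$ has a longest finite word $s\ne b$. The neighbourhood of
$w$ defined by containing $s$ but neither $s0$ nor $s1$ meets $\sK$ only in
$K_s$. So $w=K_s$.
\item Suppose that $w$ contains all the prefixes of some $x$. Then it contains
every infinite word other than $x$, and only the membership of $x$ is left
open.
\item Suppose that $b$ is the only finite word in $w$. If $w$ contains an
infinite word $x$, then the neighbourhood defined by containing $x$ but neither
$0$ nor $1$ meets $\sK$ only in $K_x$. So $w=K_x$, and $x$ is determined by the
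pairs in $w$. Otherwise, $w\subset S_0$.
\end{itemize}
The fibres are $G_\delta$ sets, because the map is continuous and takes values
in a metrisable space. Hence every point of $\sM$ is a $G_\delta$, and in a
compact Hausdorff space this is equivalent to first countability.\qed
\end{example}

Even when a least measure exists, the maximal points of $\sE$ may not suffice
to compute it.

\begin{example}\label{ex:formula}
Let $\Omega$ be uncountable. The states are the elements $\alpha$ of $\Omega$,
and the finite words $s$ over $\Omega\times\{0,1\}$ whose letters have distinct
first coordinates. Again $b$ is the empty word. There are arcs from each word
to its extensions by one letter, from $b$ to each $\alpha$, and from $\alpha$
to each word in which $(\alpha,1)$ occurs. Take $u:=0$. This is harmonic,
$\mumax_u=0$, and the order on $\sM$ is inclusion.

As in the previous example, $\sMin$ consists of the limits $\xi^x$ of
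$K_{x|n}$, where $x$ is an infinite word with distinct first coordinates. The
set $\xi^x$ consists of the prefixes of $x$ and those $\alpha$ for which
$(\alpha,1)$ occurs in $x$. If $\alpha$ is not used by $x$, then any cluster
point of $K_{(x|n)(\alpha,1)}$ contains $\xi^x\cup\{\alpha\}$, so $\xi^x$ is
not maximal. Each $K_j$ is strictly contained in some $\xi^x$. Thus $m_u$ is
identically $-\infty$ on $\sE$, and so is the measure given by Walsh's formula.

However, every neighbourhood of $\xi^x$ contains all the points $\xi^y$ with
$y$ extending a suitable word $s$. To get $s$, take a long prefix of $x$, and
append $(\alpha,0)$ for each of the finitely many $\alpha$ that are not used by
$x$ and are excluded by a given basic neighbourhood. Since $u_s=0$, any
representing measure on $\sMin$ has supremum $0$ over these points. By upper
semicontinuity, it vanishes at $\xi^x$. So $0$ is the only representing measure
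on $\sMin$, and hence the least.

Here $\sMin$ does not have property~(L), because the first letter of $x$
partitions it into uncountably many open sets, each with at least $\cont$
points.\qed
\end{example}

Finally, we show that the bound in Theorem~\ref{thm:general}(a) is needed, even
when $S$ is countable.

\begin{example}\label{ex:bound}
The states are $b$, $1$, $2$, $3$, and the pairs $(l,n)$ with $l\in\{1,2,3\}$
and $n\in\N$. For $k\in\{1,2,3\}$, there are arcs $b\to k$, and arcs
$k\to(l,n)$ whenever $k\ne l$. Let $u$ be $0$ on $\{b,1,2,3\}$ and $-\infty$
elsewhere; this vector is superharmonic. As $n\to\infty$, the point $K_{(l,n)}$
converges to $z^l:=\{b,1,2,3\}\setminus\{l\}$. A measure equal to $0$ at two of
the three points $z^l$, and to $-\infty$ on the rest of $\sM$, represents $u$.
The infimum of these three measures is identically $-\infty$, so the set of all
representing measures on $\sM$ has no least element.\qed
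\end{example}

\end{document}
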